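\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\X}{{\mathfrak X}}
\newcommand{\V}{{\mathfrak V}}
\newcommand{\U}{\overline{\mathfrak U}_{g,\mu}(X,\beta)}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\sm}{{\mathrm{sm}}}
\newcommand{\Olog}{\Omega^{\log}}

\begin{document}

\title{Properness of the space of stable ramified maps}
\author{Claude}
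\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kim, Kresch and Oh that stable
ramified maps to Fulton-MacPherson degenerations of a nonsingular projective
variety form a proper Deligne-Mumford stack. The target of the limit of a
one-parameter family is written down as a finite set of balls, and ordinary
stable reduction supplies the map.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview and motivation}
Let $X$ be a nonsingular projective variety of dimension $r\ge1$, let $\beta$
be a curve class, and let $\mu=(\mu_1,\ldots,\mu_n)$ be positive integers.
Kim, Kresch and Oh \cite{KKO} consider maps from genus $g$ curves which have
ramification index $\mu_i$ at the $i$-th marking and no other ramification.
They compactify the space of such maps by letting $X$ degenerate. Their main
result \cite[Theorem 4.2.3]{KKO} is that the resulting stack $\U$ is proper
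and Deligne-Mumford. We reprove this in full (Theorem \ref{main}), using the
definitions of \cite{KKO} but none of its results. There are two main steps.

\begin{itemize}
\item Given a one-parameter family and a limit of its target, we find an
exact criterion for the ordinary stable limit to be a ramified map
(Proposition \ref{key}). The point is that a component along which the
differential vanishes to the highest order would be unstable.

\item A limit of the target is the same thing as a finite set of balls, and
whether a ball has to be present is decided by the smaller balls. So there is
exactly one stable limit (Proposition \ref{fixed}).
\end{itemize}

The first step replaces the three-case local analysis of
\cite[Lemma 4.2.2]{KKO}, together with the separate treatment of $r=1$ by
admissible covers on which that analysis rests. The second replaces three
rounds of auxiliary sections, and gives existence and uniqueness at once. The
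foundations also become shorter. A first-order deformation argument takes the
place of the spaces $X[n:m]$ and their groupoids, and admissibility becomes a
linear condition on the differential.

From \cite{KKO} come the essential idea of following the Gauss map, the idea
of giving a component of the curve its own screen, and the plan of Section
\ref{stack}. The case $r=1$ goes back to Harris and Mumford \cite{HM}.
Expanding the target to keep curves out of its singular locus is the method
of Li \cite{Li}, whose properness theorem was reproved by Abramovich and
Fantechi \cite{AF}. Lemma \ref{diff} is an elementary form of the logarithmic
interpretation of admissibility \cite{Mo,Kim}. Balls and rescalings are
standard tools for models of curves and their covers; see \cite{ABBR,Ar}.
Nesterov \cite{Ne} quotes the theorem from \cite{KKO} in his work on
Gopakumar-Vafa invariants, and remarks that flat families of
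Fulton-MacPherson degenerations should come locally from the standard ones.
Lemma \ref{versal} is the infinitesimal form of that remark.

\subsection{Conventions}
The base field $\bk$ is algebraically closed of characteristic zero, and base
schemes are Noetherian. We put $R=\bk[[t]]$ and $K=\bk((t))$, and pass to
finite extensions of $K$ without comment. A subscript $0$ denotes a special
fiber. Besides Hilbert schemes, the existence theorem for formal schemes and
the criteria of \cite[Theorems 4.18, 4.19, 4.21]{DM}, we use two general
results.

\begin{itemize}
\item Stable maps of fixed genus, number of markings and degree to the fibers
of a projective morphism form a Deligne-Mumford stack, proper over the base
\cite{FP,AV}.
\item Let $\cC\to S$ be flat and projective, $F$ a coherent sheaf and $L$ a
line bundle on $\cC$. Then $T\mapsto\Hom(F_T,L_T)$ is represented by an affine
$S$-scheme of finite type \cite[7.7.8]{EGA}.
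\end{itemize}

\section{The stack of Fulton-MacPherson spaces}

\subsection{FM spaces}
Let $\cW\to S$ be flat and projective of relative dimension $r$. Let $\sigma$
be a section in the smooth locus and $\tau$ a function on $S$. The
\emph{bubbling} of $\cW$ at $(\sigma,\tau)$ is the pullback of
$\mathrm{Bl}_{\sigma\times0}(\cW\times\A^1)$ along
$(\mathrm{id},\tau):S\to S\times\A^1$. If $\sigma$ is given by $y=a$ in
relative coordinates $y=(y_1,\ldots,y_r)$, the bubbling has a chart with
coordinates $y'$, where
\begin{equation}\label{chartA}
y=a+\tau y'.
\end{equation}
Its other charts over $\sigma$ are, up to permuting the indices,
\begin{equation}\label{chartB}
z_1=y_1-a_1,\quad z_2=\frac1{y'_1},\quad
z_{j+1}=\frac{y_j-a_j}{y_1-a_1}=\frac{y'_j}{y'_1}\ \ (j\ge2),
\qquad z_1z_2=\tau .
\end{equation}
A \emph{tower} is obtained from $S\times X$ by finitely many bubblings. It
comes with a map $\pi$ to $X$.

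A bubbling changes nothing if $\tau$ is a unit. Over a field, a bubbling with
$\tau=0$ blows up a point, called a \emph{center}, and attaches
$\PP^r\supset\A^r$ to the exceptional divisor along the hyperplane at
infinity. Towers over a field are the \emph{FM degenerations}. Their
components form a rooted tree. The root is a blowup of $X$, and the other
components are \emph{screens}. A screen is an \emph{end} if it has no child,
and is \emph{ruled} if it has one. Coordinates on $X$ induce coordinates $y$
on the screens by \eqref{chartA}. By induction from the root, an isomorphism
over $X$ has the form $y\mapsto\lambda y+b$ on each screen, with $\lambda$ a
scalar.

We need the following facts from \cite[\S\S1--3]{FM} about the configuration
space $X[N]$ and its family $X[N]^+$.
\begin{itemize}
\item[(FM1)] $X[N]$ is a nonsingular compactification of the space of $N$
distinct points of $X$, with simple normal crossings boundary
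$\bigcup\Delta_I$. The nonsingular variety $X[N]^+$ is obtained from
$X[N]\times X$ by blowing up, for each $I$ in turn, the restriction of a
section to $\Delta_I$. So it is locally a tower, whose parameters $\tau$ are
equations of the $\Delta_I$.
\item[(FM2)] Every FM degeneration with at most $N/2$ screens is a fiber. The
stratum over which it lies parametrizes all positions of the centers and of
the $N$ points, up to translation and homothety on each screen.
\end{itemize}

\begin{Def}
An \emph{FM space} over $S$ is an algebraic space over $S\times X$ which,
\'etale locally on $S$, is pulled back from some $X[N]^+\to X[N]$. We write
$\X$ for the stack of FM spaces.
\end{Def}

\subsection{Algebraicity}

\begin{Lemma}\label{versal}
Let $W$ be the fiber of $X[N]^+$ at a closed point. The family $X[N]^+$ is
formally versal there for flat deformations of $W$ with its map to $X$.
\end{Lemma}

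\begin{proof}
These deformations satisfy Schlessinger's conditions \cite{Sch} and $X[N]$ is
nonsingular. So it suffices to show that every first-order deformation comes
from a tangent vector of $X[N]$.

The sheaf $\mathcal Ext^1(\Omega_W,\cO_W)$ is a line bundle on the singular
locus, a disjoint union of copies of $\PP^{r-1}$. By \eqref{chartB}, varying
one parameter $\tau$ gives a section which trivializes it on one copy and
vanishes on the others. These sections span, so we may assume that the
deformation is locally trivial. It is then glued from deformations of the
components.

Let $c:Y\to\bar Y$ be the blowdown of a component to $X$ or $\PP^r$, with set
of centers $Z$, and put $D=c^{-1}(Z)$. The sheaf
$T_Y(-\log D)=c^*T_{\bar Y}(-D)$ has direct image $\mathcal I_ZT_{\bar Y}$ and
no higher direct images. Hence the deformation of $(Y,D)$ is the blowup of a
deformation of $(\bar Y,Z)$. For the root, the map to $X$ trivializes the
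deformation of $\bar Y$. For a screen, the pair $(\PP^r,\PP^{r-1})$ is rigid
and infinitesimal automorphisms of $\PP^{r-1}$ extend to it. Working outward
from the root, we can therefore trivialize each $\bar Y$ so that the gluing is
the standard one. The map from a screen to $X$ is constant along the screen,
so it is determined by the gluing. Thus the deformation only moves the
centers, and (FM2) applies.
\end{proof}

\begin{Cor}\label{algebraic}
The stack $\X$ is algebraic, with smooth atlas $\coprod X[N]$ and with
separated diagonal of finite type. The FM spaces over $R$ are exactly the
towers.
\end{Cor}

\begin{proof}
The product $J=X[N]\times_\X X[N']$ parametrizes isomorphisms of projective
families over $X$. Taking graphs makes it an open subscheme of a relative
Hilbert scheme. By Lemma \ref{versal} it is smooth over $X[N]$. So its open
part where the fiber is $X$ is dense. That part is a product of two open
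configuration spaces. Hence $J$ is connected, has a single Hilbert polynomial,
and is of finite type. This proves the first assertion.

An FM space over $R$ is a tower by (FM1). Conversely, Lemma \ref{versal}
identifies the formal completion of a tower with that of a pullback of
$X[N]^+$, and the identification algebraizes.
\end{proof}

\subsection{Logarithmic forms}
Let $G_I\subset X[N]^+$ be the total transform of the exceptional divisor of
the blowup indexed by $I$, and put
\begin{equation}\label{log}
\Olog=\pi^*\Omega_X\otimes\cO\Big(\sum G_I\Big).
\end{equation}
An exceptional divisor has equation $\tau$ in \eqref{chartA} and $z_1$ in
\eqref{chartB}. Dividing $dy$ by these equations shows, one bubbling at a
time, that $\Olog$ is the relative cotangent bundle on the smooth locus, and
that near the singular locus it has the basis
\[
\theta=dz_1/z_1=-dz_2/z_2,\quad dz_3,\ \ldots,\ dz_{r+1}.
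\]
The singular locus has codimension two, so $\Olog$ is the double dual of
$\Omega_{X[N]^+/X[N]}$. It therefore descends to the universal family over
$\X$, and we pull it back to every FM space $\cW$. Likewise \eqref{log}
identifies its bundle of rank one quotients with $\cW\times_X\PP(TX)$; this
descends because it is the obvious identification on the dense open set where
the fiber is $X$.

\section{The stack of ramified maps}\label{stack}

\subsection{Stable ramified maps}
We recall \cite[Definitions 3.1.1 and 3.2.1]{KKO}.

\begin{Def}
A \emph{ramified map} over $S$ is an $S$-morphism $f:\cC\to\cW$ from a genus
$g$ prestable curve with markings $p_1,\ldots,p_n$ to an FM space, such that
$\pi\circ f$ has class $\beta$ and the following hold.
\begin{itemize}
\item[(PRIC)] We have $f^{-1}(\cW^\sm)=\cC^\sm$, and $f$ is unramified on
$\cC^\sm$ away from the markings. Near $p_i$, the ideal of the section $f(p_i)$
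pulls back to the $\mu_i$-th power of the ideal of $p_i$.
\item[(DPC)] The sections $f(p_i)$ are disjoint.
\item[(AC)] Write the completed local ring of $\cC$ at a node of a geometric
fiber as $A[[u,v]]/(uv-s)$, where $A$ is that of $S$. Up to exchanging $u$ and
$v$, we have $f^*z_1=\alpha_1u^m$ and $f^*z_2=\alpha_2v^m$, where $m\ge1$ and
the $\alpha_i$ are units with $\alpha_1\alpha_2\in A$. As in \cite{Li}, the
coordinates $z_i$ come from the universal family.
\end{itemize}
It is \emph{stable} if its geometric fibers satisfy the following condition.
\begin{itemize}
\item[(SC)] Each end receives two markings, or a component whose image is not
a line. Each ruled screen receives a marking, or a component whose image is
not a line through the center.
\end{itemize}
We write $\V$ for the stack of ramified maps, and $\U$ for the substack of
stable ones.
\end{Def}

Note that a ramified map is finite. It is useful to restate SC uniformly.

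\begin{Def}
A \emph{picture} is a collection of irreducible curves in $\A^r$, together with
points called \emph{marks} and points called \emph{holes}. It is \emph{stable}
if it has at least one of the following:
\begin{itemize}
\item[(S1)] a curve which is not a line;
\item[(S2)] two distinct points, each a mark or a hole;
\item[(S3)] a line, and a hole which is not on that line.
\end{itemize}
\end{Def}

A ramified map draws a picture on each screen. Its curves and marks are the
images of the components and markings, and its holes are the centers. Condition
SC says exactly that all these pictures are stable.

\subsection{The differential and the Gauss map}
Put $\omega'=\omega_{\cC/S}(-\sum(\mu_i-1)p_i)$.

\begin{Lemma}\label{diff}
Let $f:\cC\to\cW$ be an $S$-morphism from a marked prestable curve to an FM
space. Suppose that $U=f^{-1}(\cW^\sm)$ contains the markings and is dense in
every fiber. Then PRIC and AC hold if and only if $df|_U$ extends to a
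surjection
\[
\varphi:f^*\Olog\to\omega'.
\]
Such an extension is unique.
\end{Lemma}

\begin{proof}
Uniqueness holds because $U$ is schematically dense. So the question is local,
and may be tested on the completion at a geometric point $p$.

Let $p\in U$. If $p$ is a node then both conditions fail, since
$\Omega_{\cC/S}\to\omega_{\cC/S}$ is not surjective at $p$. At an unmarked
smooth point both say that $f$ is unramified. At $p_i$, take coordinates $x$
and $y$ vanishing along $p_i$ and $f(p_i)$. The series $f^*y_j$ have no
constant term, so they generate $(x^{\mu_i})$ if and only if their derivatives
generate $(x^{\mu_i-1})$.

Let $p\notin U$. If $p$ is a node satisfying AC, then both expressions for
$f^*\theta$ equal $m\,du/u+d\alpha_1/\alpha_1$, which generates
$\omega_{\cC/S}$.

Conversely, suppose that $\varphi$ exists. On each branch of the fiber at $p$,
exactly one of $z_1,z_2$ is not identically zero, and accordingly the residue
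of $\varphi(\theta)$ is a positive or a negative integer. So $p$ is a node,
with residues $m>0$ on the $u$-branch, say, and $-m$ on the $v$-branch. Write
$\varphi(\theta)=h\,du/u$ and $\partial=u\partial_u-v\partial_v$. Omitting
$f^*$, we have
\[
\partial z_1=hz_1,\qquad \partial z_2=-hz_2 .
\]
The elements $1,u^i,v^i$ form a topological basis over $A$, on which $\partial$
has eigenvalues $0,i,-i$. Hence $h=h_0+\partial\xi$ with $\xi\in(u,v)$ and
$h_0\in A$, and $h_0\equiv m$ modulo the maximal ideal. Now $e^{-\xi}z_1$ and
$e^\xi z_2$ are eigenvectors of $\partial$ with eigenvalues $h_0$ and $-h_0$.
Since $h_0-i$ is a unit for each integer $i\ne m$, we get
$z_1=c_1e^\xi u^m$ and $z_2=c_2e^{-\xi}v^m$ with $c_i\in A$. The $c_i$ are
units because neither $z_i$ vanishes on the fiber. This is AC.
\end{proof}

The quotient $\varphi$ defines the \emph{Gauss map} $\gamma:\cC\to\PP(TX)$ of a
ramified map. On a component mapping to a screen it is $[dy_1:\cdots:dy_r]$,
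which is constant exactly when the image is a line.

Fix a very ample line bundle $H$ on $X$ and put $d=H\cdot\beta$. Consider a
ramified map over a field. For a screen $Y$, let $d_Y$ be the degree in $\PP^r$
of the part of the curve mapping to $Y$. By AC, the part mapping to the parent
of $Y$ also has intersection number $d_Y$ with the corresponding exceptional
divisor. The bundle $\cO(G_I)$ which belongs to $Y$ thus has degree $d_Y$ over
the parent, $-d_Y$ over $Y$, and $0$ elsewhere. Hence
\begin{equation}\label{degree}
\deg f^*\cO(G_I)=0\qquad\text{for all }I.
\end{equation}

\begin{Lemma}\label{bounded}
A stable ramified map over an algebraically closed field has finitely many
automorphisms. Its number of screens is bounded in terms of $g$, $n$ and $d$.
\end{Lemma}

\begin{proof}
Since $f$ is finite, only finitely many automorphisms act trivially on the
target. If there were infinitely many automorphisms, some picture would be
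preserved by a one-dimensional group of translations or homotheties. Such a
group has at most one fixed point, and its invariant curves are lines, which
contain the fixed point if there is one. This excludes (S1), (S2) and (S3).

Let $\cO(1)$ be the tautological quotient of $\Omega_X$ on $\PP(TX)$. The
bundle $\cO(1)\otimes H^2$ is globally generated, because $\Omega_X\otimes H^2$
is. By \eqref{log} and \eqref{degree}, its pullback by $\gamma$ has degree
$\deg\omega'+2d\le2g-2+2d$. A component whose image in a screen is not a line
contributes at least $1$. So there are at most $e=2g-2+2d+n$ ends.

If $Y'$ is a child of $Y$, then $d_Y-d_{Y'}\ge0$ is the degree of the
projection from the center of $Y'$; here $d_Y=d$ for the root. By SC this
degree is positive when $Y$ is ruled and receives no marking. So a path from
the root to an end contains at most $d+n$ ruled screens, and at most $e$
others. There are thus at most $e(d+n+e)$ screens.
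\end{proof}

\subsection{Construction of the stack}

\begin{Prop}\label{V}
Each $\V\times_\X X[N]$ is a separated Deligne-Mumford stack of finite type.
Hence $\V$ is algebraic and locally of finite type, with separated diagonal of
finite type.
\end{Prop}

\begin{proof}
Some bundle $\pi^*H^a(-\sum a_IG_I)$ is relatively ample on $X[N]^+$. By
\eqref{degree}, a ramified map is a stable map of degree $ad$ for it. In the
stack of such stable maps, take the open substack where the class is $\beta$
and where DPC and the hypothesis of Lemma \ref{diff} hold. Over it, the
extensions $\varphi$ form the fiber over $df$ of the morphism of relatively
affine schemes of finite type
\[
\Hom(f^*\Olog,\omega')\to\Hom(f^*\Omega_{\cW/S},\omega_{\cC/S}).
\]
By Lemma \ref{diff}, $\V\times_\X X[N]$ is the open part of this fiber where
$\varphi$ is surjective. The second assertion follows by Corollary
\ref{algebraic}.
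\end{proof}

\section{Properness}

Fix a ramified map $f:C_K\to W_K$ over $K$, with Gauss map $\gamma$. Both $C_K$
and $W_K$ may be reducible. A \emph{model} is an FM space $\cW$ over $R$ whose
generic fiber is identified with $W_K$.

\subsection{Preliminary results}
A \emph{limit component} is a component $E$ of the special fiber of a prestable
model of a component $C'$ of $C_K$. Two limit components are identified when
they define the same valuation $\ord_E$. A map from $C'$ to a projective
$R$-scheme induces a rational map from $E$ to the special fiber. Stable
reduction shows:
\begin{itemize}
\item[$(*)$] such a map is nonconstant on only finitely many limit components,
and on at least one if and only if it is nonconstant on $C'$.
\end{itemize}

\begin{Lemma}\label{rescale}
Let $y$ be a nonconstant tuple of rational functions on $C'$. Then
$y=a+\lambda h$, where $a$ has entries in $K$, $\lambda\in K^\times$, and $h$
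is regular at the generic point of $E$ with nonconstant restriction to $E$.
\end{Lemma}

\begin{proof}
Multiply $y$ by a power of $t$ to make it regular. If its restriction is
constant, subtract that constant, divide by $t$, and repeat. Each step lowers
the nonnegative integer $\ord_E(dy)$, so the process stops.
\end{proof}

\begin{Prop}\label{key}
Let $\cW$ be a model. Then $f$ extends to a ramified map with target $\cW$ if
and only if:
\begin{itemize}
\item[(a)] the points $f(p_i)$ specialize to distinct smooth points of $W_0$;
\item[(b)] every limit component on which $(f,\gamma)$ is nonconstant is mapped
by $f$ onto a curve which meets the smooth locus of $W_0$.
\end{itemize}
The extension is unique.
\end{Prop}

\begin{proof}
An extension is a stable map, so it is unique. It satisfies (a). It also
carries a Gauss map, so a limit component as in (b) is a component of its
special fiber, and (b) follows from PRIC.

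Conversely, assume (a) and (b). Let $\cC\to\cW\times_X\PP(TX)$ be the stable
limit of $(f,\gamma)$ with its $n$ markings. It consists of a map
$f:\cC\to\cW$ and an invertible quotient $f^*\Olog\to Q$. Over $K$, the
differential gives an isomorphism $\psi:Q\to\omega'$. For a component $E$ of
$C_0$ put $\delta(E)=\ord_E\psi$. Since $\cC$ is Cohen-Macaulay, a section of a
line bundle over $C_K$ extends to $\cC$ as soon as all its orders $\ord_E$ are
nonnegative.

Locally $\Olog$ has a basis consisting of logarithmic differentials of units
and possibly $\theta$. Choose a member of such a basis which generates $Q$ at
the generic point of $E$. Its image under $\psi$ is $dw/w$ for some nonconstant
rational function $w$. Writing $w=a+\lambda h$ as in Lemma \ref{rescale}, we
get
\begin{equation}\label{dlog}
\frac{dw}{w}=\frac{dh}{h+a/\lambda}.
\end{equation}
Hence $\delta(E)\ge0$. So $\psi$ is regular, and $df$ factors through it.

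Let $E$ be a component at which $\delta=\delta(E)$ is maximal, and suppose that
$\delta>0$. Then $df$ vanishes along $E$, so $f$ is constant on $E$. By (b), so
is $\gamma$. The chosen form therefore generates $Q$ along all of $E$. By
\eqref{dlog}, $t^{-\delta}dw/w$ restricts to a nonzero constant multiple of
$d\bar h$, where $\bar h:\tilde E\to\PP^1$ is the restriction of $h$ to the
normalization of $E$.

By maximality, $t^\delta\psi^{-1}$ is regular on $\cC$. So $d\bar h$ has no
zeros as a rational section of $\omega'|_{\tilde E}$. As an ordinary
differential, it thus has a pole over each node and vanishes only at markings.
By (a) there is at most one marking on $E$. Hence $\bar h$ is unramified except
over $\infty$ and one other point. If these two points have $k$ and $k'$
preimages, the Riemann-Hurwitz formula reads $2g(\tilde E)-2=-k-k'$. So
$\tilde E$ is rational and $\bar h$ has a single pole. Thus $E$ is a contracted
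smooth rational curve with at most one node and one marking. This contradicts
the stability of $(f,\gamma)$.

Therefore every $\delta(E)$ is zero, and $\psi$ is an isomorphism. Suppose that
$f$ maps a component $E$ into the singular locus of $W_0$. Then $(f,\gamma)$ is
constant on $E$ by (b), and $E$ is unmarked by (a). So
$\deg\omega_{\cC/R}|_E=\deg Q|_E=0$, again contradicting stability. Now Lemma
\ref{diff} gives PRIC and AC, and (a) gives DPC.
\end{proof}

\subsection{Models and balls}
Let $\bar K$ be the algebraic closure of $K$, with valuation ring $\bar R$ and
maximal ideal $\bar\fm$. At each closed point of $X$ fix \'etale coordinates
vanishing there. They identify the points of $X(\bar K)$ specializing to that
point with $\bar\fm^r$, and they induce coordinates on the screens of $W_K$.

The \emph{sheets} of $W_K$ are $X(\bar K)$ and the affine spaces $\bar K^r$ of
its screens. Each smooth point and each center of $W_K$ is a point of one
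sheet. A \emph{ball} is either the \emph{root ball} $X(\bar K)$, or a subset
$a+\lambda\bar R^r$, $\lambda\ne0$, of one of these sets $\bar\fm^r$ or
$\bar K^r$. A ball has a \emph{reduction map}. For the root ball it is
specialization to $X$. For the others it is $(y-a)/\lambda\bmod\bar\fm$, with
values in $\A^r$, well defined up to translation and homothety.

Two balls are nested or disjoint, and a ball reduces to a single point in any
larger ball. The \emph{join} of two distinct balls or points of a sheet is the
smallest ball containing both. If they are disjoint, it is the unique ball in
which they reduce to two different points. For a set $\cB$ of balls, let
$\cB^+$ consist of $\cB$ and the centers of $W_K$.

\begin{Lemma}\label{models}
Models, up to isomorphism, correspond bijectively to finite sets $\cB$ of balls
such that $\cB$ contains the root ball and a ball of each sheet, and $\cB^+$ is
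closed under joins. The components of $W_0$ correspond to the balls $B\in\cB$.
The centers on the component $B$ are the reductions of the members of $\cB^+$
properly contained in $B$.
\end{Lemma}

\begin{proof}
By Corollary \ref{algebraic}, the models are the towers with generic fiber
$W_K$. We omit the bubblings in which $\tau$ is a unit. To the screen created
by $y=a+\tau y'$ assign the ball $\{y'\in\bar R^r\}$. If $\tau\ne0$, this is
the ball $\{y\in a+\tau\bar R^r\}$ inside the ball of the parent. If $\tau=0$,
then $y=a$ is a center of $W_K$, and the ball is the largest member of $\cB$ in
the sheet attached there. Bubblings on the same component have distinct
reductions of $a$. So $\cB$ has the stated properties.

Conversely, those properties say that each sheet has a largest ball in $\cB$,
containing all its centers, and that the maximal members of $\cB^+$ properly
contained in a ball of $\cB$ have distinct reductions. Working outward from the
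root, this prescribes a tower. After a bubbling with $\tau=0$, we identify the
new screen over $K$ with that of $W_K$ so that $\{y'\in\bar R^r\}$ is the
largest ball of the sheet. At each step the ball determines $y'$ up to
$y'\mapsto\lambda y'+b$ with $\lambda\in R^\times$ and $b\in R^r$. Such a
change is induced by an isomorphism of bubblings, so $\cB$ determines the
model.
\end{proof}

Let $E$ be a limit component. If $\pi\circ f$ is nonconstant on $E$, let $B(E)$
be the root ball. Otherwise apply Lemma \ref{rescale} to the coordinates $f^*y$
on the relevant $\bar\fm^r$ or $\bar K^r$, and put $B(E)=a+\lambda\bar R^r$.
This is the unique ball in which $E$ reduces to a curve; in any larger ball,
$E$ reduces to the same point as $B(E)$. If $B(E)$ is not the root ball, then
$\gamma=[dh_1:\cdots:dh_r]$ is constant on $E$ exactly when that curve is a
line.

\begin{Lemma}\label{special}
Let $\cB$ correspond to a model. Let $q$ be a smooth point of $W_K$, or a limit
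component $E$. Let $B_q$ be the smallest ball which contains a member of
$\cB^+$ and contains $q$, respectively $B(E)$.
\begin{enumerate}
\item If $B_q\in\cB$, then $q$ maps generically to the smooth locus of $W_0$,
on the component $B_q$, by reduction in $B_q$.
\item Otherwise the members of $\cB^+$ in $B_q$ have a common reduction $c$.
Then $q$ maps to a component $\PP^{r-1}$ of the singular locus, by reduction in
$B_q$ followed by projection from $c$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By minimality, the reduction of $q$ in $B_q$ is not that of a smaller member of
$\cB^+$. So (1) follows from \eqref{chartA}. In (2), closure under joins gives
a largest member of $\cB^+$ in $B_q$. Let $y=a+\tau y'$ be the bubbling which
produces it. For the valuation at $q$, the vector $y-a$ has positive order and
$y'$ has negative order; if $\tau=0$, we use only the one which is a coordinate
on the sheet of $q$. Hence in one of the charts \eqref{chartB} both $z_1$ and
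$z_2$ specialize to $0$, while the other coordinates give the direction from
$c$.
\end{proof}

\subsection{Valuative criteria}
Let $\cB$ be any finite set of balls. Every ball $B$ other than the root ball,
whether or not it belongs to $\cB$, has a picture:
\begin{itemize}
\item its curves are the reductions of the limit components $E$ with $B(E)=B$;
\item its marks are the reductions of the points $f(p_i)\in B$;
\item its holes are the reductions of the members of $\cB^+$ properly contained
in $B$.
\end{itemize}
Let $\Phi(\cB)$ consist of the root ball and all balls whose picture is stable.

\begin{Lemma}\label{translate}
Let $\cB$ correspond to a model $\cW$. Then $f$ extends to a ramified map with
target $\cW$ and with stable special fiber if and only if $\Phi(\cB)=\cB$.
\end{Lemma}

\begin{proof}
We translate Proposition \ref{key} by means of Lemma \ref{special}. A point
$q=f(p_i)$ specializes to the smooth locus if and only if $B_q\in\cB$, that is,
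if and only if all its joins with members of $\cB^+$ lie in $\cB$. Two such
points $q,q'$ of a sheet collide if and only if their join is smaller than
$B_q$. In that case the join is not in $\cB$. In the opposite case it is the
join of $B_q$ and $q'$, which is in $\cB$. So (a) says that $\cB$ contains all
balls satisfying (S2).

A limit component $E$ maps onto a curve meeting the smooth locus if and only if
$B(E)\in\cB$. If $B(E)\notin\cB$, then $(f,\gamma)$ is constant on $E$ if and
only if $E$ reduces in $B(E)$ to a line containing every hole. So (b) says that
$\cB$ contains all balls satisfying (S1) or (S3).

Thus $f$ extends if and only if $\Phi(\cB)\subset\cB$. In that case the picture
of $B\in\cB$ is the one which the special fiber draws on the screen $B$, except
for marks lying at holes, and these do not affect stability. So SC says that
$\cB\subset\Phi(\cB)$.
\end{proof}

\begin{Prop}\label{fixed}
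There is exactly one finite set $\cB$ of balls with $\Phi(\cB)=\cB$. It
corresponds to a model if and only if $f$ is stable.
\end{Prop}

\begin{proof}
\emph{Uniqueness.} Whether $B\in\Phi(\cB)$ depends only on the members of $\cB$
properly contained in $B$. So the symmetric difference of two solutions has no
minimal element, and is empty.

\emph{Existence.} Let $\cB_1$ consist of the root ball and the balls satisfying
(S1). It is finite, by $(*)$ applied to $\gamma$. Form $\cB_2$ by adding the
joins of all pairs from $\cB_1^+\cup\{f(p_1),\ldots,f(p_n)\}$. Since balls are
nested or disjoint, taking joins again gives nothing new. So $\cB_2$ contains
every ball satisfying (S2) for $\cB_2$, and each added ball satisfies (S2).

Form $\cB$ by adding to $\cB_2$ the balls which satisfy (S3) for $\cB_2$. Then
$\cB=\Phi(\cB_2)$. To see that $\cB$ is finite, choose a point in each member
of $\cB_2^+$ other than the root ball. An added ball is $B(E)$ for some $E$ on
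which the projection from one of these points is nonconstant, so $(*)$ applies.
Finally, each added ball contains a member of $\cB_2^+$, so it makes no new
hole in any larger ball. Hence $\Phi(\cB)=\Phi(\cB_2)=\cB$.

\emph{The model.} By (S2), $\cB^+$ is closed under joins. It remains to decide
when $\cB$ has a member in the sheet of a screen $Y$ of $W_K$. A minimal such
member lies in $\Phi(\emptyset)$, and $\Phi(\emptyset)\subset\cB$. So the
question is whether some ball of the sheet has a stable picture when only the
centers make holes. By $(*)$ applied to $\gamma$, some ball satisfies (S1) if
and only if the picture on $Y$ does. The same holds for (S2), by taking joins.
If all curves on $Y$ are lines, the same holds for (S3), by $(*)$ applied to
the projections from the centers. So $\cB$ has a member in every sheet if and
only if $f$ satisfies SC.
\end{proof}

We can now prove the theorem of Kim, Kresch and Oh.

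\begin{Thm}\label{main}
For every nonsingular projective variety $X$ and all $g$, $\mu$, $\beta$, the
stack $\U$ is Deligne-Mumford and proper over $\bk$.
\end{Thm}

\begin{proof}
Specializations and the valuative criteria may be tested on complete discrete
valuation rings with algebraically closed residue field. After extending $\bk$,
such a ring is $R$.

Condition SC is constructible on $\V$. If a ramified map over $R$ has stable
special fiber, then its generic fiber is stable, by Lemma \ref{translate} and
Proposition \ref{fixed}. So $\U$ is open in $\V$. By Lemma \ref{bounded} and
(FM2), it lies in the image of a single $\V\times_\X X[N]$, and it is therefore
of finite type by Proposition \ref{V}. Its stabilizers are finite, and reduced
in characteristic zero, so it is Deligne-Mumford.

Let $f$ be a stable ramified map over $K$. By Lemma \ref{translate} and
Proposition \ref{fixed}, there is exactly one model over which $f$ has a stable
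extension. By Proposition \ref{key}, that extension is unique. These are the
valuative criteria for separatedness and properness.
\end{proof}

\end{document}
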